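\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
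\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gibbs}{\mathsf{P}}
\newcommand{\Ek}{\mathsf{E}_k}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\detF}{\operatorname{det}_{\mathrm{F}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Permanental minors and the asymptotics of Gibbs permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Duan, Lyu and Powell on Poisson contingency tables and Gibbs permutations: the Fredholm determinant formula for the partition function, and the central limit theorem for linear statistics. The known route to these results passes through McCullagh's determinantal approximation of the permanent, which has been derived from series over set partitions and from complex Gaussian integrals. We use instead the expansion of a permanent along a row or a column. For an $N\times N$ doubly stochastic matrix with entries comparable to $1/N$, this expansion contracts the ratios of neighboring minors, and so determines the gradient of the log permanent up to $O(N^{-2})$. Integrating the gradient along one segment gives the determinant, with relative error $O(1/N)$. Integrating it along another gives the central limit theorem. Both theorems are obtained in their full generality, and with them the conjectures of Pal and Mukherjee.
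\end{abstract}

\maketitle

\section{Introduction}

Let $\bA$ be an $N\times N$ matrix with positive entries. It defines a \emph{Gibbs measure} on the symmetric group $S_N$, whose partition function is the permanent:
\begin{equation}\label{eq:gibbs}
\Gibbs_{\bA}(\sigma):=\frac{1}{\per\bA}\prod_{i=1}^N\bA_{i\sigma(i)},
\qquad
\per\bA:=\sum_{\sigma\in S_N}\prod_{i=1}^N\bA_{i\sigma(i)}.
\end{equation}
A \emph{rescaling} of a matrix multiplies its rows and columns by positive numbers. It changes $\per\bA$ by an explicit factor and does not change $\Gibbs_{\bA}$.

\subsection{Contingency tables and Gibbs permutations}

Fix positive integer vectors $\br$ and $\bc$, of lengths $m$ and $n$, with the same sum $N$, and a positive $m\times n$ matrix $\bL$. The \emph{Poisson contingency table} $\bX$ is a matrix of independent Poisson variables with means $\bL_{ij}$, conditioned on having row sums $\br$ and column sums $\bc$. Exactly one rescaling $\bZ$ of $\bL$ has these margins \cite{Sin67}; it is the discrete \emph{Schr\"odinger bridge}. For an $m\times n$ matrix $\bM$, let $\widetilde{\bM}$ be the $N\times N$ matrix in which the entry $\bM_{ij}$ is blown up to a constant $\br(i)\times\bc(j)$ block.

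Duan, Lyu and Powell \cite{DLP26} realized $\bX$ as the numbers of points $(\ell,\sigma(\ell))$ in these blocks, with $\sigma\sim\Gibbs_{\widetilde{\bL}}$. Their key result \cite[Theorem~2.5]{DLP26} is that the partition function, once normalized by the value of an entropic optimal transport (EOT) problem, tends to the inverse square root of a Fredholm determinant. From it they derive a central limit theorem for $\bX-\bZ$ \cite[Theorem~2.10]{DLP26}. The underlying estimate for permanents is quoted from McCullagh \cite{McC14}.

\subsection{Overview of results}

We prove both theorems (Theorems~\ref{thm:partition} and \ref{thm:CLT} below), including the estimate for permanents (Theorem~\ref{thm:finite}), from the following observation. Take two square submatrices of $\bA$ that agree except in one row, and expand both permanents along that row. They become combinations, with comparable positive weights, of the \emph{same} smaller permanents, and any two of the smaller submatrices agree except in one column. The discrepancy between neighboring minors of one size is therefore at most a fixed fraction of the discrepancy at the next smaller size, plus the mismatch between the two total weights. For doubly stochastic $\bA$, dividing each minor by an explicit factor makes this mismatch of second order. A geometric series then determines the minors of size $N-1$, which are the partial derivatives of $\per\bA$.

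No result on permanents is quoted. From EOT we take only the existence and form of the minimizer, which is already needed to state the theorems.

\subsection{Organization}

The statements are collected in Section~\ref{sec:results}, and Section~\ref{sec:background} compares the argument with earlier ones. Section~\ref{sec:finite} contains the estimates for a fixed matrix. The passage to the limit is carried out in Section~\ref{sec:partition} for the partition function and in Section~\ref{sec:fluct} for the fluctuations.

\subsection{Notation}

For a matrix, $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are the sum and the maximum of the absolute values of the entries. The $N\times N$ matrix $\bJ$ has all entries $1/N$. Functions of the form $(a\oplus b)(x,y)=a(x)+b(y)$ are called \emph{separable}, and $\osc(f):=\sup f-\inf f$. Lebesgue measure is $\Leb$ on $[0,1]$ and $u$ on $[0,1]^2$.

\section{Statement of results}\label{sec:results}

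\subsection{Setting and assumptions}

Given probability measures $\mu,\nu$ on $[0,1]$ and a bounded Borel cost $f$, the EOT value is
\[
\Gamma_{\mu,\nu}(f):=\min_{\pi}\Big[\int f\,d\pi+D_{\mathrm{KL}}(\pi\Vert\mu\otimes\nu)\Big],
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. It is classical (see \cite{BLN94} and \cite[Section~4]{Nut21}) that the minimizer $\pi^f_{\mu,\nu}$ is unique and that there are bounded \emph{potentials} $a,b$ with
\begin{equation}\label{eq:potentials}
\frac{d\pi^f_{\mu,\nu}}{d(\mu\otimes\nu)}=e^{a\oplus b-f},
\qquad\text{and hence}\qquad
\Gamma_{\mu,\nu}(f)=\int a\,d\mu+\int b\,d\nu .
\end{equation}

The \emph{cells} of the $m\times n$ grid are $C_{ij}:=(\frac{i-1}{m},\frac im]\times(\frac{j-1}{n},\frac jn]$. A \emph{grid-step} function is constant on cells, and we identify it with the $m\times n$ matrix of its values. The \emph{histogram} $\rho_{\br}$ spreads mass $\br(i)/N$ uniformly over $(\frac{i-1}m,\frac im]$, and $\rho_{\bc}$ is defined likewise. The histograms $\pi_{\bX}$ and $\pi_{\bZ}$ spread masses $\bX_{ij}/N$ and $\bZ_{ij}/N$ uniformly over $C_{ij}$. The cost of the table is the grid-step function
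\[
\kappa_{ij}:=\log\frac{\br(i)\bc(j)\norm{\bL}_1}{N^2\bL_{ij}} .
\]

Let all these data depend on an index $k\to\infty$. Put $\mu_k:=\rho_{\br_k}$, $\nu_k:=\rho_{\bc_k}$ and $\Gamma_k:=\Gamma_{\mu_k,\nu_k}$.

\begin{assumption}\label{as:margins}
$N_k\to\infty$, and $\mu_k,\nu_k$ converge weakly to probability measures $\mu_\infty,\nu_\infty$.
\end{assumption}

\begin{assumption}\label{as:cost}
$m_k,n_k\to\infty$, and $\kappa_k$ has a uniform limit $\kappa_\infty\in C([0,1]^2)$.
\end{assumption}

The limiting margins may have atoms. These are the standing hypotheses of \cite{DLP26}, except that we do not ask $m_k/n_k$ to converge.

\subsection{Partition function asymptotics}

For a grid-step function $f$, set
\[
\cZ_k(f):=\sum_{\sigma\in S_{N_k}}\exp\Big(-\sum_{\ell=1}^{N_k}\widetilde f_{\ell\sigma(\ell)}\Big),
\qquad
\cD_k(f):=\frac{e^{N_k\Gamma_k(f)}}{N_k!}\,\cZ_k(f).
\]
In \cite{DLP26} the same exponent is written as an integral against the permuton of $\sigma$.

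\begin{theorem}[Partition function asymptotics]\label{thm:partition}
Under Assumption~\ref{as:margins}, let $f_k$ be grid-step on the $m_k\times n_k$ grid, with a uniform limit $f_\infty\in C([0,1]^2)$. Write $\xi_\infty$ for the density of $\pi^{f_\infty}_{\mu_\infty,\nu_\infty}$ with respect to $\mu_\infty\otimes\nu_\infty$, and $\cS:L^2(\nu_\infty)\to L^2(\mu_\infty)$ for the operator with kernel $\xi_\infty-1$. Then
\[
\norm{\cS}_{\mathrm{HS}}^2=\int(\xi_\infty-1)^2\,d(\mu_\infty\otimes\nu_\infty)<\infty,
\qquad
\norm{\cS}_{\mathrm{op}}\le 1-e^{-2\osc(f_\infty)},
\]
and, in terms of the singular values $s_i$ of $\cS$,
\[
\lim_{k\to\infty}\cD_k(f_k)=\detF(I-\cS^*\cS)^{-1/2}=\prod_{i\ge1}(1-s_i^2)^{-1/2}.
\]
\end{theorem}

\subsection{Fluctuations}

Let $\pi_\infty:=\pi^{\kappa_\infty}_{\mu_\infty,\nu_\infty}$. Let $P$ be the orthogonal projection of $L^2(\pi_\infty)$ onto the space of functions $a\oplus b$ with $a\in L^2(\mu_\infty)$ and $b\in L^2(\nu_\infty)$. This space is closed in $L^2(\mu_\infty\otimes\nu_\infty)$, and hence in $L^2(\pi_\infty)$, whose norm is equivalent by Lemma~\ref{lem:density}. For bounded $g$, put
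\[
\Phi_k(g):=\sqrt{N_k}\int g\,d(\pi_{\bX_k}-\pi_{\bZ_k}).
\]

\begin{theorem}[Central limit theorem]\label{thm:CLT}
Under Assumptions~\ref{as:margins} and \ref{as:cost}, let $g_1,\dots,g_L$ be bounded Borel functions on $[0,1]^2$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] each $g_l$ is continuous at $(\mu_\infty\otimes\nu_\infty)$-almost every point;
\item[(ii)] the densities of the $\mu_k$ and the $\nu_k$ are uniformly integrable.
\end{enumerate}
Let $g_{l,k}$ be bounded Borel functions with $\norm{g_{l,k}-g_l}_\infty\to0$, for instance $g_{l,k}=g_l$. Then $(\Phi_k(g_{l,k}))_{l\le L}$ converges in distribution, and with all moments, to the centered Gaussian vector with covariance
\begin{equation}\label{eq:cov}
\Sigma_{ll'}:=\big\langle(I-P)g_l,(I-P)g_{l'}\big\rangle_{L^2(\pi_\infty)} .
\end{equation}
In case~\textup{(ii)} we have $\pi_\infty\ll u$, so the $g_l$ may be regarded as elements of $L^\infty([0,1]^2)$.
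\end{theorem}

The law of large numbers of \cite[Theorem~2.3]{DLP26} follows without large deviation theory.

\begin{corollary}[Scaling limit]\label{cor:LLN}
Under Assumptions~\ref{as:margins} and \ref{as:cost}, $N_k^{-1}\log(\cZ_k(\kappa_k)/N_k!)\to-\Gamma_{\mu_\infty,\nu_\infty}(\kappa_\infty)$, and $\pi_{\bX_k}\to\pi_\infty$ weakly in probability.
\end{corollary}

\subsection{Mallows-type random permutations}

For $f\in C([0,1]^2)$, let $\Upsilon_f(\sigma):=\sum_{i}f(i/N,\sigma(i)/N)$, and draw $\sigma_N\in S_N$ with probability proportional to $e^{-\Upsilon_f}$. Define $\cS$ and $\Sigma$ from $\pi_\infty=\pi^f_{\Leb,\Leb}$.

\begin{corollary}[Conjectures of Pal and Mukherjee]\label{cor:mallows}
\leavevmode
\begin{enumerate}
\item[(i)] If $f\in C^1([0,1]^2)$, then
\[
\frac{e^{N\Gamma_{\Leb,\Leb}(f)}}{N!}\sum_{\sigma\in S_N}e^{-\Upsilon_f(\sigma)}
\longrightarrow
\exp\Big(-\frac12\int(\partial_xf+\partial_yf)\,d\pi_\infty\Big)\detF(I-\cS^*\cS)^{-1/2}.
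\]
The integral vanishes when $f(1-x,1-y)=f(x,y)$.
\item[(ii)] For continuous $g_1,\dots,g_L$, the vector $N^{-1/2}\big(\Upsilon_{g_l}(\sigma_N)-\E\Upsilon_{g_l}(\sigma_N)\big)_{l\le L}$ converges to $\mathcal N(0,\Sigma)$ in distribution and with all moments.
\end{enumerate}
\end{corollary}

\subsection{Estimates for a fixed matrix}

All of the above comes from two nonasymptotic estimates. For $0<\delta\le1$, let $\mathfrak D_N(\delta)$ be the convex set of doubly stochastic $N\times N$ matrices with $\delta\le N\bA_{ij}\le\delta^{-1}$. Given $\bA\in\mathfrak D_N(\delta)$ and $g\in\R^{N\times N}$, let $g^\circ:=g-a\oplus b$, where $a,b\in\R^N$ minimize $\sum_{i,j}\bA_{ij}(g_{ij}-a_i-b_j)^2$, and let
\[
Y_g(\sigma):=\sum_i g_{i\sigma(i)}-\sum_{i,j}\bA_{ij}g_{ij}.
\]

\begin{theorem}[Permanent and Laplace transform]\label{thm:finite}
Let $\bA\in\mathfrak D_N(\delta)$, $\bB:=\bA-\bJ$, $\sigma\sim\Gibbs_{\bA}$ and $g\in\R^{N\times N}$. With implied constants depending only on $\delta$,
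\begin{align}
\log\frac{N^N\per\bA}{N!}&=-\frac12\log\det(\bI-\bB^\top\bB)+O(1/N),\label{eq:per}\\
\log\E\,e^{Y_g(\sigma)}&=\frac12\sum_{i,j}\bA_{ij}(g^\circ_{ij})^2+O\big(\norm{g}_\infty+N\norm{g}_\infty^3\big).\label{eq:laplace}
\end{align}
\end{theorem}

\section{Background and discussion}\label{sec:background}

\subsection{The conjectures of Pal and Mukherjee}

Mukherjee \cite{Muk16} found the exponential order of the partition function of Mallows-type models and asked for the limit law of $\Upsilon_f$. For uniform permutations the answer is Hoeffding's theorem \cite{Hoe51}. Pal \cite{Pal24} conjectured the Fredholm determinant. Tripathi \cite{Tri26} proved this for $C^2$ kernels by reducing it to McCullagh's formula, and \cite{DLP26} adapts that reduction. Ottolini and Starr \cite{OS26} treat block-uniform matrices without McCullagh's formula. The statements of Theorems~\ref{thm:partition} and \ref{thm:CLT} and of both corollaries are due to \cite{DLP26}; our contribution is the proof.

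\subsection{Permanents of doubly stochastic matrices}

Formula \eqref{eq:per}, with its error term, is McCullagh's \cite{McC14}. He obtains it by expanding the log permanent in a formal series over pairs of set partitions and finding the order in $N$ of each term. Li \cite{Li26} controls such a series by a cluster expansion when the rows and columns of $\bB$ have $\ell^1$ norm $o(1)$, a regime that excludes a fixed nonseparable cost.

The closest complete proof that we know is that of Divoux and Wang \cite[Section~3]{DW26}, with error $o(1)$; it could replace \cite{McC14} in \cite{DLP26}. They write the permanent as a Gamma average of a rook polynomial and represent that polynomial as a complex Gaussian integral. They then find its asymptotics uniformly near $1$ and bound the contribution of the Gamma tails. Gaussian representations also underlie the upper bounds of Han and Niles-Weed \cite{HNW26} and the approximation scheme of Yi \cite{Yi26}.

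Our proof needs neither a series expansion of the permanent nor an integral representation. It manipulates only positive minors, so there is no cancellation to control. In exchange it uses the lower bound $N\bA_{ij}\ge\delta$, where \cite{McC14,DW26} assume only a spectral gap and allow zero entries. For Theorems~\ref{thm:partition} and \ref{thm:CLT} this lower bound is automatic.

\subsection{Recursions for minors}

The induction over pairs of matrices that differ in one row or column is Barvinok's \cite[Section~4.1]{Bar17}, who uses it to bound the angle between complex permanents. Contraction of ratios of partition functions is the correlation decay method, applied to matchings in \cite{BGKNT07}, and our contraction step is Doeblin's overlap argument. The plan of confirming an explicit approximate solution of a contracting recursion appears in the enumeration of graphs by Liebenau and Wormald \cite{LW24}. What we add is the correction of Lemma~\ref{lem:expansion}, which makes the recursion accurate enough to detect the determinant.

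\subsection{The passage to the limit}

Several elementary steps are taken from \cite{DLP26} and reproved here: the quantile coordinates, the identity \eqref{eq:exact}, and Lemmas~\ref{lem:gap}, \ref{lem:density}, \ref{lem:coupling} and \ref{lem:test}. The count in Lemma~\ref{lem:coupling} goes back to Barvinok \cite{Bar08}. The symmetrized entropy identity in Lemma~\ref{lem:stability} is standard; compare \cite[Lemma~7.7]{DLP26}. Applied in quantile coordinates, it handles the costs and the margins at once, so no stability theorem for potentials is needed.

As in \cite{DLP26}, we read the Laplace transform as a ratio of partition functions. There the EOT problem is solved again for the perturbed cost and expanded by the implicit function theorem. We replace the exponential tilt by a polynomial one, in the spirit of McLeish \cite{McL74}, chosen to keep the matrix exactly doubly stochastic. This makes the central limit theorem independent of the determinant formula. The van der Waerden bound is not used, and convergence of the variance reduces to the identity \eqref{eq:variance}. We do not revisit the rates, the functional limit theorems or the spectral results of \cite{DLP26}.

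\section{Proof of the estimates for a fixed matrix}\label{sec:finite}

Throughout this section $\bA\in\mathfrak D_N(\delta)$ and $\bB=\bA-\bJ$, and all constants depend only on $\delta$.

\subsection{A corrected row expansion}

\begin{lemma}[Spectral gap]\label{lem:gap}
Let $w\ge\delta$ be the density, with respect to $\mu\otimes\nu$, of a coupling of probability measures $\mu$ and $\nu$. The operator $L^2(\nu)\to L^2(\mu)$ with kernel $w-1$ has norm at most $1-\delta$. In particular, $\norm{\bB}_{\mathrm{op}}\le1-\delta$.
\end{lemma}

\begin{proof}
The kernel $w-\delta$ is nonnegative and integrates to $1-\delta$ in each variable, so its norm is at most $1-\delta$ by the Cauchy--Schwarz inequality. Composing it with the orthogonal projection onto mean-zero functions gives the kernel $w-1$. For the last claim take $w=N\bA$ and uniform measures.
\end{proof}

A \emph{line} is a row or a column. Two lines are \emph{parallel} if both are rows or both are columns, and otherwise they \emph{cross}. For an $N\times N$ matrix $\bM$, let $\widehat{\bM}:=\begin{psmallmatrix}0&\bM\\ \bM^\top&0\end{psmallmatrix}$, a symmetric matrix indexed by the $2N$ lines. Lemma~\ref{lem:gap} gives $\norm{(\bI+\widehat{\bB})^{-1}}_{\mathrm{op}}\le\delta^{-1}$. Define a symmetric matrix and two vectors by
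\[
\bG:=\widehat{\bB}(\bI+\widehat{\bB})^{-1}=\bI-(\bI+\widehat{\bB})^{-1},
\qquad d_x:=\bG_{xx},
\qquad v:=(\bI+\widehat{\bB})^{-1}d=d-\bG d .
\]
The entries of $\widehat{\bB}$ are $O(1/N)$, so its columns have Euclidean norm $O(N^{-1/2})$. From the identity $\bG=\widehat{\bB}-\widehat{\bB}(\bI+\widehat{\bB})^{-1}\widehat{\bB}$ we get
\begin{equation}\label{eq:small}
\bG_{xy}=O(1/N),\qquad v_x=O(1/N)\qquad\text{for all lines }x,y.
\end{equation}
Since $\widehat{\bJ}\widehat{\bB}=0$, we have $\widehat{\bJ}\bG=0$. As $\widehat{\bB}$ has zero diagonal, it follows that
\begin{equation}\label{eq:linear}
\bG+\widehat{\bA}\bG=\widehat{\bB},
\qquad (\widehat{\bA}\bG)_{xx}=-d_x,
\qquad v+\widehat{\bA}v=d+\widehat{\bJ}v .
\end{equation}

Let $\cU_r$ be the family of sets consisting of $r$ rows and $r$ columns. For $U\in\cU_r$, let $\bA\setminus U$ be the matrix left after deleting these lines; the empty matrix has permanent $1$. The \emph{corrected minors} are
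\[
R(U):=e^{-\psi(U)}\per(\bA\setminus U),
\qquad
\psi(U):=\sum_{x\in U}v_x+\sum_{\{x,y\}\subset U}\bG_{xy},
\]
where the last sum is over unordered pairs of distinct lines. The equations \eqref{eq:linear} are chosen so that, to first order, the total weight in the next lemma depends only on $r$ and on whether $x$ is a row or a column.

\begin{lemma}[Corrected expansion]\label{lem:expansion}
There is $\eta=\eta(\delta)\in(0,1)$ such that for $1\le r<N$, $U\in\cU_r$ and every line $x\notin U$,
\[
R(U)=\sum_y p(y)\,R(U\cup\{x,y\}),
\]
where $y$ runs over the $N-r$ lines outside $U$ that cross $x$, and the weights $p=p_{U,x}$ satisfy
\[
\eta\le Np(y)\le\eta^{-1},
\qquad
\sum_y p(y)=1-\frac rN+(\widehat{\bJ}v)_x+O\Big(\frac{r^2}{N^2}\Big).
\]
\end{lemma}

\begin{proof}
Expanding $\per(\bA\setminus U)$ along $x$ gives the identity with $p(y)=\widehat{\bA}_{xy}e^{\Delta(y)}$, where
\[
\Delta(y):=v_x+v_y+\bG_{xy}+\sum_{z\in U}(\bG_{xz}+\bG_{yz}).
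\]
This formula defines $\Delta(y)$ for every line $y$, and $\Delta(y)=O(r/N)=O(1)$ by \eqref{eq:small}. The bounds on $p(y)$ follow. The rows of $\widehat{\bA}$ sum to $1$, so \eqref{eq:linear} gives
\begin{align*}
\sum_{\text{all }y}\widehat{\bA}_{xy}\Delta(y)
&=(v+\widehat{\bA}v)_x+(\widehat{\bA}\bG)_{xx}+\sum_{z\in U}(\bG+\widehat{\bA}\bG)_{xz}\\
&=(\widehat{\bJ}v)_x+\sum_{z\in U}\widehat{\bB}_{xz}
=(\widehat{\bJ}v)_x+\sum_{z\in U}\widehat{\bA}_{xz}-\frac rN .
\end{align*}
On the other hand, $e^{\Delta}=1+\Delta+O(r^2/N^2)$ and $\sum_{y\in U}\widehat{\bA}_{xy}\Delta(y)=O(r^2/N^2)$. Therefore
\[
\sum_{y\notin U}\widehat{\bA}_{xy}e^{\Delta(y)}
=1-\sum_{y\in U}\widehat{\bA}_{xy}+\sum_{\text{all }y}\widehat{\bA}_{xy}\Delta(y)+O(r^2/N^2).
\]
When the previous display is substituted, the two sums over $U$ cancel.
\end{proof}

\subsection{Contraction}

\begin{lemma}[Comparison of corrected minors]\label{lem:contraction}
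For all $U,U'\in\cU_1$, $\log R(U)-\log R(U')=O(N^{-2})$.
\end{lemma}

\begin{proof}
Call $U,U'\in\cU_r$ \emph{neighbors} if one is obtained from the other by exchanging a line for a parallel one. For $1\le r<N$, let $1+\eps_r$ be the maximum of $R(U)/R(U')$ over neighbors in $\cU_r$, and put $\eps_N:=0$.

Fix neighbors $U,U'\in\cU_r$. Then $W:=U\cup\{x\}=U'\cup\{x'\}$ for parallel lines $x\notin U$ and $x'\notin U'$. Lemma~\ref{lem:expansion}, applied to $(U,x)$ and to $(U',x')$, gives
\[
R(U)=\sum_yp(y)R_y,\qquad R(U')=\sum_yp'(y)R_y,\qquad R_y:=R(W\cup\{y\}),
\]
with the same range of $y$ in both sums. The sets $W\cup\{y\}$ are pairwise neighbors in $\cU_{r+1}$, so $\max_yR_y\le(1+\eps_{r+1})\min_yR_y$. Since $\eta^2\le p/p'\le\eta^{-2}$, we also have $1+\eps_r\le\eta^{-2}$ for every $r$.

Let $M$ and $M'$ be the total masses of $p$ and $p'$. Then $p/M\ge\eta^4p'/M'$, so $p/M=\eta^4p'/M'+(1-\eta^4)p''$ for a probability vector $p''$. The $p''$-average of the $R_y$ is at most $1+\eps_{r+1}$ times their $p'/M'$-average. Hence
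\[
\frac{R(U)}{R(U')}\le\frac{M}{M'}\big(1+(1-\eta^4)\eps_{r+1}\big).
\]
As $x$ and $x'$ are parallel, $(\widehat{\bJ}v)_x=(\widehat{\bJ}v)_{x'}$, and thus $M-M'=O(r^2/N^2)$. If $r\le N/2$, then $M'\ge\eta/2$, and we obtain
\begin{equation}\label{eq:recursion}
\eps_r\le(1-\eta^4)\,\eps_{r+1}+C\,\frac{r^2}{N^2}.
\end{equation}
If $N/2<r<N$, then \eqref{eq:recursion} holds as soon as $C\ge4\eta^{-2}$, because $\eps_r\le\eta^{-2}$. Iterating,
\[
\eps_1\le\frac{C}{N^2}\sum_{r\ge1}r^2(1-\eta^4)^{r-1}=O(N^{-2}).
\]
Any two sets in $\cU_1$ are at most two exchanges apart, which finishes the proof.
\end{proof}

\begin{prop}[Gradient of the log permanent]\label{prop:gradient}
If all row and column sums of $\bH\in\R^{N\times N}$ vanish, then
\begin{equation}\label{eq:gradient}
\frac{d}{dt}\Big|_{t=0}\log\per(\bA+t\bH)=\frac12\tr(\widehat{\bH}\bG)+O\big(N^{-2}\norm{\bH}_1\big).
\end{equation}
In particular, for all $\bA,\bA'\in\mathfrak D_N(\delta)$,
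\begin{equation}\label{eq:lipschitz}
\log\per\bA'-\log\per\bA=O\big(N^{-1}\norm{\bA'-\bA}_1\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:contraction} there is $\lambda>0$ such that, for every row $x$ and column $y$,
\[
\per(\bA\setminus\{x,y\})=\lambda\exp\big(v_x+v_y+\bG_{xy}+O(N^{-2})\big).
\]
Expansion along a row shows that $\per\bA$ is a convex combination of these numbers, so $\per\bA=\lambda e^{O(1/N)}$ by \eqref{eq:small}. The derivative in \eqref{eq:gradient} is therefore
\[
\sum_{x,y}\bH_{xy}\frac{\per(\bA\setminus\{x,y\})}{\per\bA}
=\big(1+O(1/N)\big)\sum_{x,y}\bH_{xy}\big(1+v_x+v_y+\bG_{xy}+O(N^{-2})\big),
\]
with sums over rows $x$ and columns $y$. The terms $1+v_x+v_y$ contribute zero, and $\sum_{x,y}\bH_{xy}\bG_{xy}=\frac12\tr(\widehat{\bH}\bG)=O(N^{-1}\norm{\bH}_1)$. This proves \eqref{eq:gradient}. Integrating along the segment from $\bA$ to $\bA'$ gives \eqref{eq:lipschitz}.
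\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}[\textbf{Proof of \eqref{eq:per}}]
Let $F(\bA):=-\frac12\log\det(\bI-\bB^\top\bB)=-\frac12\log\det(\bI+\widehat{\bB})$. Since $\tr\widehat{\bH}=0$, the derivative of $F$ in the direction $\bH$ is
\[
-\tfrac12\tr\big(\widehat{\bH}(\bI+\widehat{\bB})^{-1}\big)=-\tfrac12\tr\big(\widehat{\bH}(\bI-\bG)\big)=\tfrac12\tr(\widehat{\bH}\bG).
\]
Apply \eqref{eq:gradient} at each point of the segment $\bJ+t\bB\in\mathfrak D_N(\delta)$, $0\le t\le1$, with $\bH=\bB$. Since $\norm{\bB}_1\le2N$, the function $\log\per-F$ changes by $O(1/N)$ along the segment. At $\bJ$ it equals $\log(N!/N^N)$.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:laplace}}]
We use two properties of the residual $g^\circ=g-a\oplus b$ of an arbitrary matrix $g$. The normal equations say that $(\bA_{ij}g^\circ_{ij})$ has zero row and column sums. So, for every $\sigma$,
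\begin{equation}\label{eq:separable}
\sum_i(g-g^\circ)_{i\sigma(i)}=\sum_ia_i+\sum_jb_j=\sum_{i,j}\bA_{ij}g_{ij}.
\end{equation}
They also give $a_i=\sum_j\bA_{ij}(g_{ij}-b_j)$. As $\bA_{ij}\ge\delta/N$, this implies $\osc(a)\le2\norm g_\infty+(1-\delta)\osc(b)$, and the same holds with $a$ and $b$ exchanged. Both oscillations are thus at most $2\norm g_\infty/\delta$. Since $g^\circ$ has weighted mean zero,
\begin{equation}\label{eq:residual}
\norm{g^\circ}_\infty\le\osc(g^\circ)\le6\norm g_\infty/\delta .
\end{equation}

Put $\eps:=\norm g_\infty$. The left side of \eqref{eq:laplace} is $O(N\eps)$ and the main term is $O(N\eps^2)$, so we may assume that $\eps$ is smaller than a constant of our choice. Let $h:=g^\circ$, let $h^2$ be its entrywise square, and set
\[
\bA'_{ij}:=\bA_{ij}\Big(1+h_{ij}+\tfrac12(h^2)^\circ_{ij}\Big).
\]
By the normal equations, the row and column sums of $\bA'$ equal $1$. By \eqref{eq:residual}, $\bA'\in\mathfrak D_N(\delta/2)$, $\norm{\bA'-\bA}_1=O(N\eps)$, and
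\[
\log(\bA'_{ij}/\bA_{ij})=h_{ij}-\tfrac12\big(h^2-(h^2)^\circ\big)_{ij}+O(\eps^3).
\]
Sum this over the pairs $(i,\sigma(i))$ and apply \eqref{eq:separable} to $g$ and to $h^2$. Uniformly in $\sigma$,
\[
\prod_i\bA'_{i\sigma(i)}=\exp\Big(Y_g(\sigma)-\frac12\sum_{i,j}\bA_{ij}h_{ij}^2+O(N\eps^3)\Big)\prod_i\bA_{i\sigma(i)} .
\]
Now sum over $\sigma$, divide by $\per\bA$, and note that $\log(\per\bA'/\per\bA)=O(\eps)$ by \eqref{eq:lipschitz}.
\end{proof}

\section{Proof of the partition function asymptotics}\label{sec:partition}

\subsection{Schr\"odinger bridges in quantile coordinates}\label{sec:quantile}

\begin{lemma}[Density bounds]\label{lem:density}
The density $\xi=e^{a\oplus b-f}$ in \eqref{eq:potentials} satisfies $e^{-2\osc(f)}\le\xi\le e^{2\osc(f)}$ almost everywhere.
\end{lemma}

\begin{proof}
The potentials cancel in the ratio of $\xi(x,y)\xi(x',y')$ to $\xi(x,y')\xi(x',y)$, so these two products agree up to a factor $e^{2\osc(f)}$. Their integrals against $\mu(dx')\nu(dy')$ are $\xi(x,y)$ and $1$.
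\end{proof}

Assume the hypotheses of Theorem~\ref{thm:partition}. For $k\le\infty$, let $T_k(s,t):=(q_{\mu_k}(s),q_{\nu_k}(t))$, where $q_\mu(s):=\inf\{x\in[0,1]:\mu([0,x])\ge s\}$. The quantile function $q_\mu$ carries $\Leb$ to $\mu$, and weak convergence of measures implies almost everywhere convergence of their quantile functions \cite[Lemmas~21.1 and 21.2]{vdV98}. Thus $T_k$ carries $u$ to $\mu_k\otimes\nu_k$, and $T_k\to T_\infty$ $u$-a.e.

Let $\xi_k$ be the density \eqref{eq:potentials} for $(\mu_k,\nu_k,f_k)$, and put
\[
w_k:=\xi_k\circ T_k,\qquad \delta:=\inf_{k\le\infty}e^{-2\osc(f_k)}>0 .
\]
Then $\delta\le w_k\le\delta^{-1}$, and $w_k$ integrates to $1$ in each variable.

\begin{lemma}[Stability]\label{lem:stability}
We have $f_k\circ T_k\to f_\infty\circ T_\infty$ and $w_k\to w_\infty$ in $L^2(u)$.
\end{lemma}

\begin{proof}
The first convergence holds boundedly almost everywhere, since $f_k\to f_\infty$ uniformly and $f_\infty$ is continuous. The function $w_k-w_\infty$ has zero marginals, so it is orthogonal to the potentials. Hence
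\begin{align*}
\delta\int(w_k-w_\infty)^2\,du&\le\int(w_k-w_\infty)(\log w_k-\log w_\infty)\,du\\
&=\int(w_k-w_\infty)(f_\infty\circ T_\infty-f_k\circ T_k)\,du\longrightarrow0 .\qedhere
\end{align*}
\end{proof}

Now let $k$ be finite and $N=N_k$. The marginal constraint $e^{-a(x)}=\int e^{b(y)-f_k(x,y)}\nu_k(dy)$ and its counterpart for $b$ show that the potentials are constant on the intervals of the grid. So $\xi_k$ is grid-step. Divide $(0,1]^2$ into $N^2$ equal squares, and identify an $N\times N$ matrix with the step function taking its values on these squares. The map $T_k$ sends the squares of block $(i,j)$ into $C_{ij}$, so $f\circ T_k=\widetilde f$ for every grid-step $f$. It follows that
\[
\bA_k:=\frac{w_k}{N}=\frac{\widetilde{\xi_k}}{N}\in\mathfrak D_N(\delta).
\]
By \eqref{eq:potentials}, $N\bA_k$ is a rescaling of the matrix with entries $\exp(-(\widetilde{f_k})_{\ell\ell'})$. The product of its $2N$ scaling factors is $\exp(N\int a\,d\mu_k+N\int b\,d\nu_k)=e^{N\Gamma_k(f_k)}$. Therefore
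\begin{equation}\label{eq:exact}
\cD_k(f_k)=\frac{N^N\per\bA_k}{N!}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:partition}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:partition}}]
The Hilbert--Schmidt norm of $\cS$ is the $L^2$ norm of its bounded kernel. Lemmas~\ref{lem:gap} and \ref{lem:density} give the bound on $\norm{\cS}_{\mathrm{op}}$. With $\bB_k:=\bA_k-\bJ$, \eqref{eq:exact} and \eqref{eq:per} give
\begin{equation}\label{eq:series}
\log\cD_k(f_k)=\sum_{p\ge1}\frac{\tr\big((\bB_k^\top\bB_k)^p\big)}{2p}+O(1/N_k).
\end{equation}
With the convention $t_{p+1}=t_1$, the $p$th trace equals
\[
\int_{[0,1]^{2p}}\prod_{i=1}^p\big(w_k(x_i,t_i)-1\big)\big(w_k(x_i,t_{i+1})-1\big)\,dx\,dt .
\]
The $w_k$ are uniformly bounded, so by Lemma~\ref{lem:stability} this tends to the same integral with $w_\infty$. After the change of variables $T_\infty$, that integral is $\tr((\cS^*\cS)^p)$. The $p$th trace is also at most $\delta^{-2}(1-\delta)^{2p-2}$, since $\tr(\bB_k^\top\bB_k)\le\delta^{-2}$ and $\norm{\bB_k}_{\mathrm{op}}\le1-\delta$. By dominated convergence, \eqref{eq:series} tends to
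\[
\sum_{p\ge1}\frac{\tr\big((\cS^*\cS)^p\big)}{2p}=-\frac12\sum_i\log(1-s_i^2).\qedhere
\]
\end{proof}

\section{Proofs of the fluctuation results}\label{sec:fluct}

We now work under Assumptions~\ref{as:margins} and \ref{as:cost}, with the notation of Section~\ref{sec:quantile} for $f_k=\kappa_k$. Let $\Ek g$ be the grid-step function obtained by averaging $g$ over each cell.

\subsection{From tables to permutations}

\begin{lemma}[Permutation representation]\label{lem:coupling}
Let $g$ be bounded and let $\bar g:=(\Ek g)\circ T_k$, viewed as an $N_k\times N_k$ matrix. Then $\Phi_k(g)$ has the law of $N_k^{-1/2}Y_{\bar g}(\sigma)$, where $Y$ is formed with $\bA_k$ and $\sigma\sim\Gibbs_{\bA_k}$.
\end{lemma}

\begin{proof}
Drop the index $k$. The matrix $\xi$ is a rescaling of $\bL$, so $\Gibbs_{\bA}=\Gibbs_{\widetilde{\bL}}$. The block sums $\br(i)\bc(j)\xi_{ij}/N$ of $\bA$ form a rescaling of $\bL$ with margins $(\br,\bc)$, so they equal $\bZ_{ij}$.

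Let $\mathbf x$ be a table with these margins. To build $\sigma$ with block counts $\mathbf x$, first choose the block column of every $\sigma(\ell)$, in $\prod_i\br(i)!/\prod_{i,j}\mathbf x_{ij}!$ ways. Then choose the values within the block columns, in $\prod_j\bc(j)!$ ways. Each such $\sigma$ has weight $\prod_{i,j}\bL_{ij}^{\mathbf x_{ij}}$. The probability of $\mathbf x$ is thus proportional to $\prod_{i,j}\bL_{ij}^{\mathbf x_{ij}}/\mathbf x_{ij}!$, which is the law of $\bX$. Hence $Y_{\bar g}(\sigma)$ has the law of $\sum_{i,j}(\mathsf Eg)_{ij}(\bX_{ij}-\bZ_{ij})=\sqrt N\,\Phi(g)$.
\end{proof}

\begin{lemma}[Test functions]\label{lem:test}
Let $g$ be a bounded Borel function. In either case of Theorem~\ref{thm:CLT}, $(\Ek g)\circ T_k\to g\circ T_\infty$ in $L^2(u)$. In case~\textup{(ii)}, $\mu_\infty\otimes\nu_\infty\ll u$.
\end{lemma}

\begin{proof}
The functions are uniformly bounded, so convergence almost everywhere or in $L^1(u)$ suffices. In case~(i), for almost every $z$ the cell containing $T_k(z)$ shrinks to $T_\infty(z)$, which is a continuity point of $g$.

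In case~(ii), put $\varrho_k:=\mu_k\otimes\nu_k$ and fix $\eps>0$. By uniform integrability there is $K$ such that, for all finite $k$, the set where one of the two marginal densities exceeds $K$ has $\varrho_k$-measure at most $\eps$. Then $\varrho_k(O)\le K^2u(O)+\eps$ for open sets $O$, and the portmanteau theorem extends this to $k=\infty$. In particular $\varrho_\infty\ll u$. By Lusin's theorem, $g$ agrees with a continuous function $g'$, with $\sup|g'|\le\sup|g|$, outside an open set $O$ with $u(O)\le\eps/K^2$. For finite $k$ the density of $\varrho_k$ is grid-step, so
\[
\norm{(\Ek(g-g'))\circ T_k}_{L^1(u)}\le\int|g-g'|\,d\varrho_k\le4\eps\sup|g| .
\]
The same bound holds for $(g-g')\circ T_\infty$. Apply case~(i) to $g'$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CLT}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:CLT}}]
Fix $\theta\in\R^L$ and put
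\[
g:=\sum_l\theta_lg_l,\qquad
\bar g_k:=\sum_l\theta_l(\Ek g_{l,k})\circ T_k,\qquad
\bar g_\infty:=g\circ T_\infty .
\]
The $\bar g_k$ are uniformly bounded. Since $\Ek$ does not increase the sup norm, Lemma~\ref{lem:test} gives $\bar g_k\to\bar g_\infty$ in $L^2(u)$. Let $h_k:=\bar g_k^{\,\circ}$ be the residual with respect to $\bA_k$, viewed as a step function. The $h_k$ are uniformly bounded by \eqref{eq:residual}. Lemma~\ref{lem:coupling} and \eqref{eq:laplace}, applied to $N_k^{-1/2}\bar g_k$, give
\begin{equation}\label{eq:mgf}
\log\E\exp\Big(\sum_l\theta_l\Phi_k(g_{l,k})\Big)=\frac12\int h_k^2w_k\,du+O(N_k^{-1/2}).
\end{equation}

Let $h_\infty:=((I-P)g)\circ T_\infty\in L^2(u)$, so that $\int h_\infty^2w_\infty\,du=\theta^\top\Sigma\theta$. For every $k\le\infty$, the function $\bar g_k-h_k$ is separable with square-integrable parts, and $h_kw_k$ integrates to zero in each variable. For finite $k$ the latter is the normal equations. For $k=\infty$, the definition of $P$ says that $\xi_\infty\,(I-P)g$ integrates to zero against $\mu_\infty(dx)$ and against $\nu_\infty(dy)$, and we change variables by $T_\infty$. We may therefore replace $h_k-h_\infty$ by $\bar g_k-\bar g_\infty$ on the right side of the identity
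\begin{equation}\label{eq:variance}
\int(h_k^2w_k-h_\infty^2w_\infty)\,du
=\int(h_k-h_\infty)(h_kw_k+h_\infty w_\infty)\,du+\int h_kh_\infty(w_k-w_\infty)\,du .
\end{equation}
Both terms then tend to zero by the Cauchy--Schwarz inequality, since $\bar g_k\to\bar g_\infty$ and $w_k\to w_\infty$ in $L^2(u)$.

Thus \eqref{eq:mgf} tends to $\frac12\theta^\top\Sigma\theta$ for every $\theta\in\R^L$. The continuity theorem for moment generating functions and the Cram\'er--Wold device give convergence in distribution. The exponential moments are bounded in $k$, so every polynomial in the $\Phi_k(g_{l,k})$ is uniformly integrable and all moments converge.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:LLN} and \ref{cor:mallows}}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:LLN}}]
By Theorem~\ref{thm:partition}, $N_k^{-1}\log(\cZ_k(\kappa_k)/N_k!)=-\Gamma_k(\kappa_k)+O(1/N_k)$. The value $\Gamma_k(\kappa_k)=\int(\kappa_k\circ T_k+\log w_k)w_k\,du$ tends to $\Gamma_{\mu_\infty,\nu_\infty}(\kappa_\infty)$ by Lemma~\ref{lem:stability}. For continuous $g$,
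\[
\int g\,d\pi_{\bX_k}=\int\big((\Ek g)\circ T_k\big)w_k\,du+N_k^{-1/2}\Phi_k(g).
\]
The first term tends to $\int g\,d\pi_\infty$ by Lemmas~\ref{lem:stability} and \ref{lem:test}. The second tends to zero in probability by Theorem~\ref{thm:CLT}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:mallows}}]
Take $m=n=N$ and all margins equal to $1$, so that both histograms are $\Leb$ and $T_N$ is the identity. Let $f_N$ and $g_{l,N}$ be the grid-step functions with values $f(i/N,j/N)$ and $g_l(i/N,j/N)$.

(i) Write $\Gamma:=\Gamma_{\Leb,\Leb}$. By Theorem~\ref{thm:partition}, it remains to find the limit of $N(\Gamma(f)-\Gamma(f_N))$. Testing each of the two problems with the minimizer of the other gives
\[
\int N(f-f_N)w_\infty\,du\le N\big(\Gamma(f)-\Gamma(f_N)\big)\le\int N(f-f_N)w_N\,du .
\]
Since $N(f-f_N)$ is uniformly bounded, the two bounds differ by $o(1)$ by Lemma~\ref{lem:stability}. On each cell $w_N$ is constant, and the average of $N(f-f_N)$ is that of $-\frac12(\partial_xf+\partial_yf)$ up to a uniform $o(1)$. The limit is therefore $-\frac12\int(\partial_xf+\partial_yf)\,d\pi_\infty$. If $f$ is invariant under $(x,y)\mapsto(1-x,1-y)$, then so is the unique minimizer $\pi_\infty$, while the integrand changes sign.

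(ii) For $\bL=e^{-f_N}$ we have $\kappa_N=f_N+\log\int e^{-f_N}du$, so Assumption~\ref{as:cost} holds with $\pi_\infty=\pi^f_{\Leb,\Leb}$. The table is the permutation matrix of $\sigma_N$, and $N^{-1/2}\Upsilon_{g_l}(\sigma_N)-\Phi_N(g_{l,N})$ is deterministic. The claim follows from Theorem~\ref{thm:CLT}, which also gives $\E\Phi_N(g_{l,N})\to0$.
\end{proof}

\begin{thebibliography}{BGKNT07}

\bibitem[Bar08]{Bar08} A.~Barvinok, \emph{Enumerating contingency tables via random permanents}, Combin. Probab. Comput. \textbf{17} (2008).

\bibitem[Bar17]{Bar17} A.~Barvinok, \emph{Approximating permanents and hafnians}, Discrete Analysis (2017), arXiv:1601.07518.

\bibitem[BGKNT07]{BGKNT07} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali, \emph{Simple deterministic approximation algorithms for counting matchings}, Proc. 39th ACM Symposium on Theory of Computing, 2007.

\bibitem[BLN94]{BLN94} J.~M. Borwein, A.~S. Lewis and R.~D. Nussbaum, \emph{Entropy minimization, DAD problems, and doubly stochastic kernels}, J. Funct. Anal. \textbf{123} (1994).

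\bibitem[DLP26]{DLP26} D.~Duan, H.~Lyu and W.~Powell, \emph{Poisson contingency tables, Gibbs permutations, and entropic optimal transport}, arXiv:2610.14616 (2026).

\bibitem[DW26]{DW26} A.~Divoux and S.~Wang, \emph{The maximum number of Hamiltonian cycles in tournaments}, arXiv:2610.23755 (2026).

\bibitem[HNW26]{HNW26} Y.~Han and J.~Niles-Weed, \emph{Elementary symmetric polynomial inequalities for centered vectors and matrices}, arXiv:2607.23836 (2026).

\bibitem[Hoe51]{Hoe51} W.~Hoeffding, \emph{A combinatorial central limit theorem}, Ann. Math. Statist. \textbf{22} (1951).

\bibitem[Li26]{Li26} E.~Li, \emph{The Godsil--McKay asymptotic for Latin rectangles in the sublinear range of Erd\H{o}s Problem 725}, arXiv:2608.01671 (2026).

\bibitem[LW24]{LW24} A.~Liebenau and N.~Wormald, \emph{Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph}, J. Eur. Math. Soc. \textbf{26} (2024).

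\bibitem[McC14]{McC14} P.~McCullagh, \emph{An asymptotic approximation for the permanent of a doubly stochastic matrix}, J. Stat. Comput. Simul. \textbf{84} (2014), arXiv:1205.5723.

\bibitem[McL74]{McL74} D.~L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. \textbf{2} (1974).

\bibitem[Muk16]{Muk16} S.~Mukherjee, \emph{Estimation in exponential families on permutations}, Ann. Statist. \textbf{44} (2016).

\bibitem[Nut21]{Nut21} M.~Nutz, \emph{Introduction to entropic optimal transport}, lecture notes, Columbia University, 2021.

\bibitem[OS26]{OS26} A.~Ottolini and S.~Starr, \emph{Pal's permanent conjecture: proof for block uniform matrices}, arXiv:2605.25274 (2026).

\bibitem[Pal24]{Pal24} S.~Pal, \emph{Limiting partition function for the Mallows model: a conjecture and partial evidence}, preprint, 2024.

\bibitem[Sin67]{Sin67} R.~Sinkhorn, \emph{Diagonal equivalence to matrices with prescribed row and column sums}, Amer. Math. Monthly \textbf{74} (1967).

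\bibitem[Tri26]{Tri26} R.~Tripathi, \emph{On the partition function of a class of Mallows model}, arXiv:2605.03647 (2026).

\bibitem[vdV98]{vdV98} A.~W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\bibitem[Yi26]{Yi26} Z.~Yi, \emph{Diffuse Gaussian truncation for deterministic approximate counting}, arXiv:2609.04079 (2026).

\end{thebibliography}

\end{document}
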